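\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\D}{\mathcal D}

\title{Long monochromatic paths and even cycles\\ in $5$-edge-colored complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $5$-color Ramsey number of the path $P_n$ is $(4+o(1))n$, and that the same holds for the cycle $C_n$ when $n$ is even. This settles the case $k=5$ of the conjecture $R_k(P_n)=(k-1+o(1))n$. The best previous upper bound, due to Knierim and Su, was $(4.5+o(1))n$. The main step is an asymptotically sharp theorem on monochromatic connected matchings.

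\medskip\noindent
{\small{\em Mathematics Subject Classification}: 05C55, 05C38, 05C70.}\\
{\small{\em Key words and phrases}: Ramsey number, connected matchings, paths and cycles.}
\end{abstract}

\section{Introduction}

We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. A matching is {\em connected} if it lies in one component of the host graph. The {\em Ramsey number} $R_k(F)$ is the least $N$ such that every $k$-edge-coloring of $K_N$ contains a monochromatic copy of $F$.

The value $R_2(P_n)=\lfloor(3n-2)/2\rfloor$ was found by Gerencs\'er and Gy\'arf\'as~\cite{GG}. For three colors, Figaj and \L uczak~\cite{FL} obtained the asymptotic value $2n$ for paths and even cycles, using the connected matchings introduced by \L uczak~\cite{L}. Exact results for large $n$ followed in~\cite{GRSS,BS}. For long odd cycles, Jenssen and Skokan~\cite{JS} determined the answer for every fixed $k$.

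For paths and even cycles with $k\ge4$, the Erd\H os--Gallai Theorem and the Regularity Lemma give the upper bound $(k+o(1))n$, see~\cite{LSS}. This was improved by S\'ark\"ozy~\cite{S}, by Davies, Jenssen and Roberts~\cite{DJR}, and then by Knierim and Su:

\begin{theorem}[\cite{KS}]
For fixed $k\ge4$ and even $n$, $R_k(P_n)\le R_k(C_n)\le(k-\frac12+o(1))n$.
\end{theorem}

Constructions in~\cite{BG,SYXL} give the lower bound $(k-1+o(1))n$, and this has been conjectured to be the correct value (see the discussion in~\cite{DJR} and~\cite[Section~5]{CDFHJW}).

\begin{conj}\label{conj}
For fixed $k\ge3$, $R_k(P_n)=(k-1+o(1))n$.
\end{conj}

We know of no published proof of the conjecture for any $k\ge4$. We prove it for $k=5$, together with its analogue for even cycles. Section~\ref{sec:ex} contains two extremal examples and our results. In Section~\ref{sec:tools} we collect the tools and state a weighted version of the problem. That version is proved in Sections~\ref{sec:setup}--\ref{sec:end}, and Section~\ref{sec:final} deduces the results on graphs.

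\section{Examples and results}\label{sec:ex}

\subsection{Example with small components}\label{ex1}
This coloring is from~\cite{BG}. Replace each of the $16$ points of the affine plane of order $4$ by a class of $\lfloor(n-1)/4\rfloor$ vertices. Color an edge between two classes by the direction of the line through them, and give the edges inside the classes any one of these five colors. Every monochromatic component has fewer than $n$ vertices. Hence
\begin{equation}\label{lower}
R_5(C_n)\ge R_5(P_n)>4n-16.
\end{equation}

\subsection{Example with small vertex covers}
This coloring is from~\cite{SYXL}. Take classes $V_j$, $j\in\mathbb Z_8$, of size $\lfloor n/2\rfloor-1$. For $1\le i\le4$ and $j\in\{i,i+4\}$, join $V_j$ to $V_{j+1}\cup V_{j+2}\cup V_{j+3}$ in color $i$. The remaining edges get color $5$. There is no monochromatic $P_n$, and again there are $4n-O(1)$ vertices. An upper bound must therefore be sharp on two quite different colorings.

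\subsection{Results}

\begin{theorem}\label{main}
$R_5(P_n)=(4+o(1))n$, and $R_5(C_n)=(4+o(1))n$ for even $n$.
\end{theorem}

We obtain this from a result on almost complete graphs.

\begin{theorem}\label{cm}
For every $\varepsilon>0$ there are $\delta>0$ and $N_0$ with the following property. If $G$ has $N\ge N_0$ vertices and at least $(1-\delta)\binom N2$ edges, then every $5$-edge-coloring of $G$ has a monochromatic connected matching with at least $N/(8+8\varepsilon)$ edges.
\end{theorem}

\section{Tools}\label{sec:tools}

\subsection{Connected matchings}
The Regularity Lemma enters only through the following form of a lemma of Figaj and \L uczak.

\begin{lemma}[Lemma 8 in~\cite{LSS}]\label{FL}
Fix $k$ and $c>0$. Suppose that for every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that, for all even $n>n_0$, every $k$-edge-colored graph $G$ with $v(G)>(1+\varepsilon)cn$ and $e(G)\ge(1-\delta)\binom{v(G)}2$ has a monochromatic connected matching with $n/2$ edges. Then $R_k(C_n)\le(c+o(1))n$ for even $n$.
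\end{lemma}

\begin{theorem}[Tutte--Berge formula~\cite{B}]\label{TB}
Every graph $G$ has a vertex set $S$ such that the matching number of $G$ equals $|S|+\sum_K\lfloor v(K)/2\rfloor$, where $K$ runs over the components of $G-S$.
\end{theorem}

\subsection{Weighted systems}
Let $V$ be a finite set of {\em points} with weights $x_v>0$. For $A\subseteq V$, we write $|A|$ for the total weight of $A$. We also put $t_+=\max\{t,0\}$.

\begin{defn}
A {\em block} is a nonempty subset of $V$ that is declared to be a clique or a star.
\begin{itemize}
\item A {\em clique} $K$ has {\em core} $K$ and {\em load} $w(K)=|K|/2$.
\item A {\em star} $C$ is partitioned into a {\em center} $S$, a {\em rim} $Q$ and a set of {\em leaves}, any of which may be empty. Its core is $S\cup Q$ and its load is $w(C)=|S|+|Q|/2$.
\end{itemize}
A block {\em joins} two of its points, possibly equal, if both are in its core or one is in its center. A {\em system} is a set $V$ with $|V|=8$ together with five partitions of $V$ into blocks, called {\em colors}, such that any two points, possibly equal, are joined by some block.
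\end{defn}

\begin{theorem}\label{weighted}
Every system has a block of load at least $1$.
\end{theorem}

\subsection{Systems without stars}
Call a color {\em quartered} if it consists of four cliques of weight $2$. The next lemma is the equality case of Gy\'arf\'as' bound on monochromatic components (see~\cite{G}).

\begin{lemma}\label{cliques}
If all blocks of a system are cliques of weight at most $2$, then all colors are quartered. Moreover, no clique can be replaced by a star of load less than $1$ on the same points so that the result is a system.
\end{lemma}

\begin{proof}
Fix a clique $C$ of weight $c$. For the cliques $K$ of one other color, put $a_K=|K\cap C|$ and $b_K=|K\setminus C|$. By the Cauchy--Schwarz inequality,
\[
\sum_K a_Kb_K\le2\sum_K\Big(a_K-\frac{a_K^2}{|K|}\Big)\le2\Big(c-\frac{c^2}8\Big)=\frac{c(8-c)}4 .
\]
The four other colors join all pairs between $C$ and $V\setminus C$, so equality holds throughout. Thus $a_K=c|K|/8$ and $|K|=2$ for every $K$, and each of these pairs is joined exactly once. Since $C$ was arbitrary, all colors are quartered.

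A second color therefore splits $C$ into four parts of weight $1/2$, and points in different parts are joined only by $C$. A star replacing $C$ either has no leaves and load at least $1$, or has a leaf and then contains three of the parts in its center.
\end{proof}

\subsection{Using the tools}
The description of a component by a center, a rim and leaves, and the resulting degree count, go back to Knierim and Su~\cite{KS}. Vertices lying in only one small cover were studied in the bipartite setting by Buci\'c, Letzter and Sudakov~\cite{BLS}. We add an idea from F\"uredi's work on fractional matchings~\cite{F}: an extremal weighting has no more points than tight constraints.

In a minimal counterexample to Theorem~\ref{weighted}, this leaves at most $15$ points of total weight $8$. We express this as an identity with one term for each color. Apart from a deficit of at most $1$, the terms can be negative only because of points of weight more than $3/4$. Finally we show that such points force enough light points, linear dependencies or slack in other stars to cancel their contribution.

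\section{Setup of the proof of Theorem~\ref{weighted}}\label{sec:setup}

For a point $v$, the points joined to $v$ in a given color form:
\begin{itemize}
\item the whole star, if $v$ is in a center;
\item the core, if $v$ is in a rim or a clique;
\item the center, if $v$ is a leaf.
\end{itemize}
These five {\em neighborhoods} of $v$ cover $V$.

\subsection{A minimal counterexample}
Call a system {\em admissible} if its stars have load less than $1$, its cliques have weight at most $2$, and not all colors are quartered. Suppose Theorem~\ref{weighted} fails, so admissible systems exist. By Lemma~\ref{cliques}, each of them has a star. Neighborhoods of the second kind have weight at most $2$, and those of the third kind less than $1$. So every point lies in a core, and a point in only one core lies in a center.

Take an admissible system that minimizes, in this order, the number $m$ of points, the number of stars, and the total number of points in rims, counted with multiplicity. Every such system has two properties.
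\begin{enumerate}
\item[(M1)] {\em Every star has weight more than $2$.} Otherwise we turn it into a clique. The result is admissible by Lemma~\ref{cliques}.
\item[(M2)] {\em Every point of a rim $Q$ has weight less than $|Q|/2$, so a nonempty rim has at least three points.} Otherwise we make that point a leaf and move the rest of $Q$ to the center. The load does not increase, and the point is joined to itself in another core.
\end{enumerate}

Let $H<1$ be the largest load of a star. Stars of load $H$ and cliques of weight $2$ are {\em tight}. Among the minimal systems, fix one with the most tight blocks. Stars and cliques of weight $2$ are {\em big}. By (M1), a color that is not quartered has at most three big blocks. Let $B_i$ be the number of big blocks of color $i$, except that $B_i=3$ for a quartered color, and put
\[
f=\sum_{i=1}^5B_i-m.
\]

\begin{lemma}\label{rank}
Let $0<y<1/4$, and let $u$ be the number of points of weight at most $y$. Take $j$ distinct points of weight at least $1-y$, and for each of them two stars $D,D'$ containing it in their centers. For each pair in which both stars are tight, regard $w(D)-w(D')$ as a linear form in the weights, and let $\rho$ be the rank of these forms. If $j_0$ further stars are not tight, then
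\[
f\ge j_0+j-\rho\qquad\text{and}\qquad\rho\le(u-1)_+ .
\]
\end{lemma}

\begin{proof}
Consider changes of the weights that preserve $|V|$ and the weights of the tight cliques, and alter the loads of all tight stars equally. In a quartered color one clique equation is redundant. So these changes are the solutions of $T$ homogeneous equations, where $T$ is $\sum B_i$ minus the number of non-tight stars.

Suppose there is a nonzero solution. Follow it in a direction in which $H$ does not increase, until a weight vanishes or another block becomes tight. By (M1) and continuity a star survives, so the system remains admissible. This contradicts its choice. Hence the equations have rank $m$.

The $j$ pairs of stars are disjoint. If $j'$ of them consist of tight stars, we may include their forms among the $T$ equations. Thus $m\le T-j'+\rho$. At least $j_0+j-j'$ stars are not tight, which gives the first inequality.

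Each form involves only other points in the two centers and points in the two rims. By (M2), all these have weight at most $y$. The forms vanish at the positive vector $(x_v)$, which gives the second inequality.
\end{proof}

\subsection{Roots, links and bridges}
Let $s(v)$ be the number of centers and $r(v)$ the number of cores containing $v$. A point with $s(v)=1$ is a {\em single}; it then has a well-defined star and color. A point with $(s,r)=(1,1)$, $(1,2)$ or $(2,2)$ is a {\em root}, a {\em link} or a {\em bridge}, respectively. In general, the {\em stars of $v$} are those having $v$ in the center. Put $\tau_v=1-x_v$, and call $v$ {\em heavy} if $x_v>3/4$.

A clique is {\em small} if its weight is at most $1$. It is {\em free} if its color has a root and at least two stars.

\begin{lemma}\label{singles}
Let $v$ be a single with star $C$.
\begin{enumerate}
\item[(a)] If $v$ is a root, then $V\setminus C$ is covered by four centers, one of each other color. In particular, $|V\setminus C|<4$.
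\item[(b)] If all other cores containing $v$ are small or free cliques, then the center of $C$ is $\{v\}$. A root is the only single of its color.
\item[(c)] If $v$ is a link, then all links of its color have star $C$.
\item[(d)] If $v$ is a link in a small or free clique $K$, then $|V\setminus C|<4$. If $K$ is free, then $v$ is the only single of its color, and the star $C_0$ of the root in the color of $K$ satisfies $|V\setminus C_0|<3+x_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The root is a leaf in the other four colors.

(b) Otherwise, gradually move all the weight of another point of the center to $v$. No star gains load, and small cliques stay below weight $2$. As long as the system is admissible and all weights are positive, (a) and (M1) keep every free clique below weight $2$. So we end with an admissible system on fewer points, a contradiction. A root cannot be joined to a single in another star of its color.

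(c) Links in different stars $C,C'$ of one color must be joined in a common second core $K$. Each of $V\setminus C$ and $V\setminus C'$ is covered by $K$ and three centers. These sets cover $V$, so $|V|<2+6$, a contradiction.

(d) Suppose $K$ is free. By (b), one of the four centers covering $V\setminus C_0$ is $\{v\}$. So $|V\setminus C_0|<3+x_v$, and $K$ contains no other single of the color of $v$. Such a single could be joined to $v$ only in $K$, so there is none. Since $V\setminus C_0$ also contains a star, $|K\setminus\{v\}|<1$. This last bound is clear for small $K$ too. Now $V\setminus C$ is covered by $K\setminus\{v\}$ and three centers.
\end{proof}

\subsection{Leaders and anchors}\label{sub:lead}
A color with a root and a second star has at most one clique of weight more than $1$. Suppose this clique contains a link whose own color has another star of weight more than $3$. Then we choose one such link and call it a {\em deputy}, and we call the color of the clique {\em settled}.

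A {\em leader} is a deputy, or the root of a color that is not settled. By Lemma~\ref{singles}, a leader is the only single of its color, and this color has at most two big blocks. An {\em anchor} is a heavy link whose star is tight and whose color has three big blocks. A color has at most one anchor. By Lemma~\ref{singles}(d), an anchor lies in no small or free clique. In a color with a root or a link, the star of that point is {\em main} and the other stars are {\em secondary}.

\begin{lemma}\label{excl}
Let $v$ be a leader, and let $v'$ be a leader or an anchor of another color. Suppose $s(t)=2$ and the stars of $t$ are secondary stars in the colors of $v$ and $v'$. Then $t$ lies in the second core of $v$ or of $v'$, as a point of a rim or of a clique. In particular, $t$ is not a bridge, and $v,v'$ are not both roots.
\end{lemma}

\begin{proof}
Let $D,D'$ be the two stars, in the colors of $v,v'$ respectively. If the conclusion fails, then $t$ can be joined to $v$ only by $D'$, and to $v'$ only by $D$. So neither of $v,v'$ lies in the main star of the other, and they must be joined in a common second core. But a root has no second core, and the clique of a deputy contains no anchor and no other leader.
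\end{proof}

For a star $C$ with center $S$, put
\[
\theta(C)=|C|-2,\qquad \sigma(C)=|S|,\qquad \sigma^*(C)=\sigma(C)+2(1-w(C)).
\]
The leaves of $C$ then have total weight $\theta(C)+\sigma^*(C)$.

We now mark some blocks. Let $I$ be the set of colors with a heavy leader. A color in $I$ is {\em wide} if it has a secondary star of weight more than $3$, and {\em narrow} otherwise. The leader of a narrow color is a root. A narrow color with main star $C$ is {\em deficient} if $|V\setminus C|>3$.

If $I$ has at most one color, no color is {\em served}. Otherwise all colors of $I$ are served, with one possible exception: if the main star of some deficient color contains all heavy leaders, we leave one such color $i_0$ unserved.
\begin{itemize}
\item In a wide served color, the secondary star is {\em protected}.
\item If a narrow served color has a secondary star $D$ and a clique $R$ with $|R|>1$, then $R$ is {\em charged}. If also $\theta(D)\le1/2$, then $D$ is {\em selected}.
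\item Let $D$ be a secondary star in the color of an anchor $v$. Put $y_D=\max\{\tau_v,1-\sigma^*(D)\}$. Put $t_D=\tau_b$ if the center of $D$ contains a heavy bridge $b$, and $t_D=1/4$ otherwise. The star $D$ is {\em selected} if $y_D<t_D$.
\end{itemize}
The second core of a deputy or an anchor is never a small or charged clique.

\subsection{The counting identity}
Let $q(v)$ count the rims and the non-small cliques containing $v$. Put $p(v)=1$ for a deputy. For other points, let $p(v)$ be the sum of $2-|R|$ over the charged cliques $R$ containing $v$. Thus $p\le q$. Write
\[
\kappa(v)=s(v)+q(v)-3-p(v),
\]
and let $\Theta(v)$ be the sum of $\theta(C)$ over the stars of $v$. The five neighborhoods of $v$ cover $V$, and $r(v)$ of them contain $v$. Unless $v$ is a deputy, their weights sum to at most $(2s+\Theta)+(2q-p)+(5-s-q)$. Hence
\begin{equation}\label{deg}
\kappa(v)+\Theta(v)\ge(r(v)-1)x_v\qquad\text{if $v$ is not a deputy.}
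\end{equation}
In particular, the main star of an anchor $v$ has weight at least $4-\tau_v$. So the secondary stars of its color have $\theta\le\tau_v<1/4$, and all selected stars have $\theta\le1/2$.

For a star $C$ with $\theta=\theta(C)$, define
\[
\alpha(C)=\begin{cases}
0,&\theta\le1/2,\\
2\theta-1,&1/2\le\theta\le3/2,\\
2,&3/2\le\theta\le2,\\
\theta,&\theta\ge2.
\end{cases}
\]
The {\em value} of a star is $2+\alpha(C)$. The value of a clique is its weight, except that small cliques have value $0$. Let $Z_i$ be the total value of the blocks of color $i$. The {\em cost} of a point is
\[
c(v)=(4x_v-1)_++x_v\big(3-2s(v)-q(v)+p(v)\big).
\]
In Section~\ref{sec:stars} we split the cost of each point with $s\ge1$ into shares, one for each of its stars. Let $c(C)$ be the sum of the shares given to $C$, and put
\[
\sur(C)=\alpha(C)+2(1-w(C))-c(C).
\]
Let $\pi_i=x_v$ if color $i$ is settled by the deputy $v$, let $\pi_i=|R|(2-|R|)$ if it has a charged clique $R$, and let $\pi_i=0$ otherwise. So $\sum_i\pi_i=\sum_vx_vp(v)$. Finally, set
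\[
\Delta_i=11-B_i-Z_i+\pi_i+\sum_{C\text{ a star of color }i}\sur(C).
\]

\begin{lemma}\label{identity}
$\displaystyle\sum_v(1-4x_v)_++f+1+\sum_{i=1}^5\Delta_i\le0$.
\end{lemma}

\begin{proof}
For every point, $(1-4x)_+-c+xp=1+x(2s+q-7)$. Summing over $V$, the right side becomes
\[
m-56+\sum_iZ_i-\sum_{\text{stars }C}\big(\alpha(C)+2(1-w(C))\big).
\]
Since $m=\sum B_i-f$, the expression in the lemma equals the total cost of the points with $s=0$. By Lemma~\ref{singles}(a), such points lie in no free clique, so $p=0$. By~\eqref{deg}, either $q=4$ and $x\le1/3$, or $q=5$ and $x\le1/2$. In both cases $c\le0$.
\end{proof}

\section{Dealing with stars}\label{sec:stars}

A point with $s\ge1$ is {\em regular} if $\kappa\ge-1$. An irregular point is a single whose other cores are all small or free cliques, so it is alone in its center. Its star is {\em special} if the point is a root or a link. A color with a special star has at most two big blocks, by Lemma~\ref{singles}.

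Some heavy points $b$ create a {\em debt} $4x_b-3=1-4\tau_b$, which we attach to one of their stars:
\begin{enumerate}
\item[(D1)] a heavy link in a color with three big blocks creates a debt at its star;
\item[(D2)] a heavy bridge with a selected star creates a debt at its other star;
\item[(D3)] a heavy point with exactly one protected star creates a debt at that star.
\end{enumerate}
In (D2), the other star has $\theta>1$ by~\eqref{deg}, so it is not selected. It is not protected either, by Lemma~\ref{excl}. So a point creates at most one debt. Let $d(C)$ be the debt at $C$, with $d(C)=0$ if there is none. Put
\[
\mu(\theta)=\frac{1-2\theta}{1+\theta}\qquad(0<\theta\le1/2).
\]

\begin{lemma}\label{stars}
The shares can be chosen so that the following hold for every non-special star $C$.
\begin{enumerate}
\item[(a)] If the center of $C$ contains a heavy link $v$, then $c(C)\le3+\tau_v(\alpha(C)-6)$.
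\item[(b)] If $C$ is protected, then $c(C)\le1+d(C)+e(C)$ for some $0\le e(C)\le\min\{1-\sigma(C),1/4\}$. Here $e(C)=0$ unless $C$ is the only protected star of a point of weight more than $1/2$.
\item[(c)] If $C$ is selected, then $\sur(C)>\sigma^*(C)\mu(\theta(C))$.
\item[(d)] If $C$ is not protected, then $\sur(C)+d(C)>0$, except possibly when its center contains a heavy link and its color has at most two big blocks.
\end{enumerate}
\end{lemma}

Put $g_C=1+\alpha(C)$ if $C$ is not selected, and $g_C=1-\mu(\theta)=3\theta/(1+\theta)$ if it is. We have $g_C\ge\theta$ always, $g_C\ge2\theta$ for $\theta\le3/2$, and $g_C\ge\theta+1$ for $\theta\ge1$. For $0<x\le1/2$ define
\[
F_C(x)=\begin{cases}
0,&\theta\le1/2,\\
\min\{(2\theta-1)x,\ (1-\theta)(1-2x)\},&1/2<\theta<1,\\
x(1-2x),&1\le\theta<3/2,\\
\min\{2x,\ 1-2x\},&\theta\ge3/2.
\end{cases}
\]
The ratio $F_C(x)/x$ is non-increasing and at most $\alpha(C)$. The {\em cap} of a point of weight $x$ at its star $C$ is
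\[
x(g_C-1)-F_C(x)\quad\text{if }x\le1/2,\qquad\quad x(g_C-1)+F_C(1-x)\quad\text{if }x>1/2.
\]
A cap is always at least $-x$, and it is nonnegative if $C$ is not selected.

For a regular point $v$ of weight $x$, put $\lambda=\kappa+\sum g_C$, where all sums are over the stars of $v$. Then
\begin{equation}\label{lam}
c(v)-\sum x(g_C-1)=(4x-1)_+-x\lambda .
\end{equation}
We will use the following consequence of~\eqref{deg}:
\begin{equation}\label{lam2}
\text{if }\max\theta\ge1,\text{ then }\lambda\ge1+2x,\text{ unless }r=2\text{ and }\max\theta\ge3/2.
\end{equation}
Indeed, for $r\ge3$ we have $\lambda\ge\kappa+\Theta+1\ge1+2x$. For $r=2$ we have $\kappa=-1$, and $\lambda\ge2\Theta-1\ge1+2x$ if $\max\theta<3/2$.

\subsection{Points of weight at most $1/2$}

\begin{claim}\label{small}
The cost of a regular point with $x\le1/2$ is at most the sum of its caps.
\end{claim}

\begin{proof}
Put $u_C=xg_C-F_C(x)$. By~\eqref{lam}, we need $\sum u_C+x\kappa\ge(4x-1)_+$. Directly from the definitions,
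\[
u_C\ \ge\ \begin{cases}
3x\theta/(1+\theta),&\theta\le1/2,\\
\max\{x,\ \theta-1+2x\},&1/2<\theta<1,\\
x+2x^2,&1\le\theta<3/2,\\
\max\{x,\ 5x-1\},&\theta\ge3/2.
\end{cases}
\]
If some $\theta>1/2$, then $\sum u_C\ge x\ge-x\kappa$. Otherwise $\sum u_C\ge x\Theta\ge-x\kappa$ by~\eqref{deg}. So it remains to prove
\begin{equation}\label{goal}
\sum u_C+x\kappa\ge4x-1.
\end{equation}

{\bf Case 1:} $\max\theta\ge3/2$. Then $\sum u_C\ge5x-1$ and $\kappa\ge-1$.

{\bf Case 2:} $1\le\max\theta<3/2$. If a second star has $\theta>1/2$, the left side of~\eqref{goal} is at least $x+2x^2\ge4x-1$. Otherwise~\eqref{lam2} shows that it equals $x\lambda-x(1-2x)\ge4x^2\ge4x-1$.

{\bf Case 3:} $\max\theta<1$. Put $j=s+q$, so $2\le j\le5$. We know $\Theta\ge(j-1)x+3-j+p$, and we need
\[
\sum u_C\ge(7-j)x-1+px.
\]
For each star we have
\[
u_C\ge\theta-1+2x\qquad\text{and}\qquad u_C\ge\theta x/(1-x)\ge\theta x.
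\]
If $j=2$, then $p=0$ and $\Theta\ge1+x$. So there are two stars, and $\sum u_C\ge\Theta-2+4x\ge5x-1$. If $j=5$, then $\sum u_C\ge x(4x-2+p)\ge2x-1+px$.

Suppose $x\le1/3$. For $j=4$ we get $\sum u_C\ge x(3x-1+p)\ge3x-1+px$. For $j=3$ we get $\sum u_C\ge2x^2/(1-x)+px\ge4x-1+px$.

Now let $1/3\le x\le1/2$ and $j\in\{3,4\}$. The function
\[
\ell(\theta)=\min\{\theta,\ (3x-1)(1-x)+x\theta\}\qquad(\theta\ge0)
\]
is increasing and concave, with $\ell(0)=0$, so it is subadditive. Also $\ell(3x-1+p)=3x-1+px$. We have $u_C\ge\ell(\theta)$ for all $\theta<1$. For $\theta\le1/2$, this holds because $3x\theta/(1+\theta)$ is at least $\theta$ up to $\theta=3x-1$ and has slope at least $x$. For $\theta>1/2$, it follows from $u_C\ge x+(\theta-1+x)_+$ and $\ell(1-x)=x-(1-2x)^2$.

If $j=4$, then $\sum u_C\ge\ell(\Theta)\ge3x-1+px$. Let $j=3$, so $\Theta\ge2x+p$. If all $\theta\le1/2$, then $\sum u_C\ge2x\Theta\ge4x^2+px\ge4x-1+px$. Otherwise one star has $u_C\ge x+\ell((\theta-1+x)_+)$, and so
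\[
\sum u_C\ge x+\ell(\Theta-1+x)\ge4x-1+px.\qedhere
\]
\end{proof}

\subsection{Points of weight more than $1/2$}

\begin{claim}\label{large}
The cost of a regular point with $x>1/2$ is at most the sum of its caps. The only possible exceptions are heavy links and heavy bridges with a selected star, and for them the excess is at most $4x-3$.
\end{claim}

\begin{proof}
Put $\tau=1-x$. By~\eqref{lam}, we must compare $E=4x-1-x\lambda$ with $\sum F_C(\tau)$.

Suppose $\max\theta\ge1$, and let $C$ be the largest star of the point. If $\lambda\ge1+2x$, then $E\le(2x-1)\tau\le F_C(\tau)$. Otherwise, by~\eqref{lam2}, the point is a link or a bridge and $g_C\ge3$. Then $\lambda\ge2$, so $E\le2x-1=F_C(\tau)+(4x-3)_+$. For a bridge with no selected star we have $\lambda\ge3$, so $E\le0$.

Suppose $\max\theta<1$, and let $j=s+q$. If $j\ge3$, then
\[
\lambda\ge\kappa+2\Theta\ge2(j-1)x-(j-3)\ge4x,
\]
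so $E\le0$. If $j=2$, then $\kappa=-1$ and $\Theta\ge1+x$. There are two stars, each with $\theta>x$. Hence $\lambda=2\Theta-1$ and $\sum F_C(\tau)=(2-\Theta)(2x-1)$, which gives $\sum F_C(\tau)-E=\Theta-1-x\ge0$.
\end{proof}

\subsection{Proof of Lemma~\ref{stars}}
A regular point with no protected star splits its cost so that no share exceeds its cap. The only exceptions are those of Claim~\ref{large}: a heavy link may exceed its cap by $4x-3$, and so may a bridge as in (D2), at the star carrying its debt.

Next let $v$ have a protected star. Then $s(v)\ge2$, since a leader is the only single of its color. We claim that $v$ can respect its caps at its unprotected stars and give at most $(4x-1)_+-x$ to each protected star. If $s=2$ and the other star is neither selected nor protected, this follows from $c(v)\le(4x-1)_+-x$. In all other cases
\begin{equation}\label{sx}
c(v)\le(4x-1)_+-sx .
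\end{equation}
This is immediate for $s\ge3$, and for $s=2$ Lemma~\ref{excl} gives $q-p\ge1$. So we may give $-x$ to all stars but one protected star, which proves the claim. If $x>1/2$ and $v$ has at least two protected stars, we use~\eqref{sx} differently: $v$ respects its other caps and gives at most $x$ to each protected star.

\smallskip
(b) If a point of the last kind is in the center of $C$, then each share is at most the weight of its point, and $c(C)<1$. Otherwise each share is at most $\max\{-x,3x-1\}$. Then $c(C)\le0$ if no point of the center has weight more than $1/4$, and $c(C)\le3-2=1$ if at least two do. If exactly one does, with weight $x$, then $c(C)\le4x-1-\sigma(C)$. This exceeds $1$ only if $x>2/3$, and it exceeds $1+(4x-3)_+$ by at most $\min\{1-\sigma(C),1/4\}$.

(a) The link is regular and has cost $4x_v-1$. By~\eqref{deg}, $\theta(C)>3/2$. So each other point of the center, of weight $x<1/4$, has cap $x(\alpha(C)-2)$. Hence $c(C)\le4x_v-1+\tau_v(\alpha(C)-2)$, as claimed.

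(c) Irregular points have $\theta>1$ at their stars, so all points in the center of $C$ are regular. The caps give $c(C)\le-\sigma(C)\mu$, and we use $\alpha(C)=0$ and $\mu<1$.

(d) By (c) we may assume that $C$ is not selected. Since $w(C)<1$, it suffices to show $c(C)\le\alpha(C)+d(C)$. Suppose first that the center consists of regular points. If none has weight more than $1/2$, the caps sum to at most $\sigma\alpha$. If one has weight $1-\tau>1/2$, the others have weight less than $\tau$. By the monotonicity of $F_C(x)/x$, the caps then sum to at most
\[
\sigma\alpha+F_C(\tau)-(\sigma-1+\tau)\frac{F_C(\tau)}\tau=\sigma\alpha+(1-\sigma)\frac{F_C(\tau)}\tau\le\alpha.
\]
Finally, suppose the center is an irregular point with $r\ge3$. By~\eqref{deg}, $\theta\ge2x-\kappa>1$, so $\alpha\ge\theta$. Its cost is
\[
(4x-1)_+-x(\kappa+1)\le x\theta+\big((4x-1)_+-x-2x^2\big)\le x\theta+(1-x)\le\theta.\tag*{$\Box$}
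\]

\section{Dealing with colors}\label{sec:colors}

Let $\Delta_i^+$ be $\Delta_i$ plus the debts at the stars of color $i$.

\subsection{Two bounds on values}
First we show that
\begin{equation}\label{ZB}
Z_i+B_i\le11 .
\end{equation}
This is clear for a quartered color. Let $\varphi(z)$ be the distance from $z$ to the nearest integer. The value of a star of weight $z$ is $z-\varphi(z)$ for $z\le3$, is $z+\varphi(z)$ for $3\le z\le4$, and is $z$ for $z\ge4$. So two big blocks give $Z_i\le9$.

With three big blocks we need $Z_i\le8$, which is clear unless a star has weight $z\in(3,4]$. In that case the other two big blocks have weights $z_1,z_2\in[2,3)$. The remaining cliques have total weight $t<1$, so they are small. Since $\varphi(z)\le\varphi(z_1)+\varphi(z_2)+t$, we get $Z_i\le8$.

Second, suppose color $i$ has a main star $C$ and at most two big blocks. Let $Z'$ be the total value of its blocks other than $C$. Then
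\begin{equation}\label{two}
\Delta_i>7-Z'-c(C)+\pi_i+\sur(D),
\end{equation}
where $D$ is the secondary star; the last term is omitted if there is none. If no secondary star has weight more than $3$, then $Z'\le|V\setminus C|$. Also,
\begin{equation}\label{Zp}
|V\setminus C|\le3+t\ \text{ with }0\le t\le1\quad\Longrightarrow\quad Z'\le\min\{4,\,3+2t\},
\end{equation}
because a star of weight more than $3$ then leaves room only for small cliques.

A root or deputy $a$ has cost $(4x_a-1)_++x_a\le4x_a$. So for its color,
\begin{equation}\label{lead}
\Delta_i>4\tau_a+3-Z'+\pi_i+\sur(D),\qquad Z'\le4.
\end{equation}

\subsection{Colors outside $I$}

\begin{lemma}\label{notI}
If $i\notin I$, then $\Delta_i^+\ge\sum\sigma^*(D)\mu(\theta(D))$, where the sum is over the selected stars of color $i$. The inequality is strict if the color has a star.
\end{lemma}

\begin{proof}
This follows from~\eqref{ZB} and Lemma~\ref{stars}(c),(d), unless the color has a special star, or has a heavy link and at most two big blocks. In these remaining cases no star is selected, and a secondary star $D$ satisfies $\sur(D)+d(D)>0$. We must show $\Delta_i^+>0$.

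{\bf Case 1:} The color has a root or a deputy. If the color is settled, then $Z'<3+\pi_i$ by Lemma~\ref{singles}(d). Otherwise its leader $a$ is not heavy, so $4\tau_a\ge1$. In both cases~\eqref{lead} applies.

{\bf Case 2:} The color has an irregular link $v$ that is not a deputy. Put $\delta=1$ if $v$ is in a small clique, and $\delta=2-|R|$ if it is in a charged clique $R$. Then $c(C)=(4x_v-1)_++\delta x_v$, and~\eqref{deg} gives $|V\setminus C|\le4-\delta+\tau_v$. For a small clique we apply~\eqref{Zp}. For a charged clique there is no secondary star of weight more than $3$, since the color of $R$ is not settled. Either way $Z'\le4-\delta+2\tau_v$. By~\eqref{two},
\[
\Delta_i^+>3-2\tau_v-(4x_v-1)_+\ge0.
\]

{\bf Case 3:} The color has a regular heavy link $v$. If $|C|\ge4$, then $Z'\le4$ and $c(C)\le3$, by Lemma~\ref{stars}(a) and $\alpha(C)\le6$. Otherwise $\alpha(C)=2$, so $c(C)\le3-4\tau_v$, while $|V\setminus C|\le4+\tau_v$. A secondary star of weight more than $3$ has value at most $4+\tau_v$. If a non-small clique is also present, that star has weight less than $3+\tau_v$, so its value exceeds its weight by less than $\tau_v$. Thus $Z'\le4+2\tau_v$ in all cases, and~\eqref{two} gives $\Delta_i^+>0$.
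\end{proof}

\subsection{Colors in $I$}
Each served color accounts for at most one debt: a debt (D3) at its protected star, or a debt (D2) created by a bridge in its selected star. Let $\D_0$ be the set of points creating these debts.

\begin{lemma}\label{inI}
Suppose $I\ne\emptyset$. There is a set $\D\subseteq\D_0$ such that
\[
\sum_{i\in I}\Delta_i^+>-1+\sum_{b\in\D_0\setminus\D}(1-4\tau_b).
\]
Moreover, $\D$ is empty if $I$ has one color, and has at most one point if $I$ has two colors.
\end{lemma}

\begin{proof}
For $i\in I$, let $a_i$ be the leader, $C_i$ the main star, and $D_i$ the secondary star if there is one. We first find numbers $e_i$ with
\[
\Delta_i^+>4\tau_{a_i}-e_i.
\]
By~\eqref{lead}, for an unserved color we may take $e_i=1$, and for an unserved narrow color $e_i=|V\setminus C_i|-3$. For a wide served color, $Z'=2+\alpha(D_i)$, so Lemma~\ref{stars}(b) allows $e_i=e(D_i)$. For a narrow served color with no charged clique, $Z'\le3$ if there is a secondary star or the color is not deficient, and we take $e_i=0$. We will see below that every deficient served color has a secondary star.

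Now let the color have a charged clique of weight $2-\delta$, and put $\theta=\theta(D_i)$. By Lemma~\ref{singles}(a), $\theta<\delta<1$. The bound~\eqref{lead} becomes
\[
\Delta_i>4\tau_{a_i}-(1-3\delta+\delta^2)-\alpha(D_i)+\sur(D_i).
\]
Here $1-3\delta+\delta^2\le1-3\theta+\theta^2$. If $\theta>1/2$, adding $\alpha(D_i)=2\theta-1$ to this gives $\theta^2-\theta<0$, so we take $e_i=0$. If $\theta\le1/2$, then $1-3\theta+\theta^2\le\mu(\theta)$, and Lemma~\ref{stars}(c) allows
\[
e_i=(1-\sigma^*(D_i))_+\,\mu(\theta).
\]
Thus $e_i\le1-\sigma(D_i)$ for every served color with a secondary star.

{\bf Case 1:} $I$ has one color. Then $\D_0=\emptyset$ and $e_i\le1$.

{\bf Case 2:} The color $i_0$ was left unserved. The set $W=V\setminus C_{i_0}$ has weight more than $3$, so it meets each of the four centers covering it. It contains no heavy leader. Hence, for each $i\in I\setminus\{i_0\}$, the center of color $i$ among these four is that of $D_i$. Therefore
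\[
\sum_{i\in I}e_i\le|W|-3+\sum_{i\in I\setminus\{i_0\}}(1-\sigma(D_i))\le1.
\]

{\bf Case 3:} All colors in $I$ are served. For each deficient color $i$, some heavy leader $a$ lies outside $C_i$. It lies in no core of color $i$, because $i$ is not settled. So it is a leaf of $D_i$, and $\sigma^*(D_i)\ge x_a-\theta(D_i)$. Since $\theta\mu(\theta)\le1/8$, we get $e_i\le1/8+\tau_a$. Each leader occurs here for at most four colors, so the terms $4\tau_{a_i}$ absorb the terms $\tau_a$.

What remains is at most $1/8$ for each narrow color and $1/4$ for each wide color. The total is at most $1$, unless $I$ has five colors and some $e(D_i)>0$. In that case all leaders are roots, and some point in the center of $D_i$ has no other protected star. By Lemma~\ref{excl}, it has at least three stars. So at least two colors are narrow, and the total is again at most $1$.

\smallskip
This proves the inequality with $\D=\D_0$. Finally, suppose $I$ has two colors and $\D_0=\{b,b'\}$, where $\tau_b\ge\tau_{b'}$. Then $\sum e_i\le\tau_b+\tau_{b'}\le4\tau_b$, so we may take $\D=\{b'\}$.
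\end{proof}

\section{Completion of the proof of Theorem~\ref{weighted}}\label{sec:end}

If $I=\emptyset$, put $\D=\emptyset$ and $\chi=1$. Otherwise put $\chi=0$. Let $f_0$ be the number of debts (D1) at non-tight stars; each is less than $1$. The other debts (D1) are created by anchors.

A selected star $D$ in the color of an anchor has $\theta(D)\le y_D<1/4$. Hence
\[
\sigma^*(D)\mu(\theta(D))\ge(1-y_D)(1-3y_D)\ge1-4y_D,
\]
and the debt (D2) arising from $D$ is $1-4t_D$. Combining Lemmas~\ref{identity}, \ref{notI} and~\ref{inI}, we obtain
\begin{equation}\label{last}
\sum_v(1-4x_v)_++f-f_0+\chi+\sum_D4(t_D-y_D)<\sum_{\text{anchors }v}(1-4\tau_v)+\sum_{b\in\D}(1-4\tau_b),
\end{equation}
where $D$ runs over the selected stars in colors with anchors. The inequality is strict because the system has a star.

Fix $0<y<1/4$. An anchor $v$ is {\em active} if $\tau_v\le y$. A {\em holder} is a secondary star $D$ in the color of an anchor with $y_D\le y$. We use the following counts:
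\begin{itemize}
\item $u$ is the number of points of weight at most $y$;
\item $\nu$ is the number of active anchors;
\item $\beta$ is the number of points $b\in\D$ with $\tau_b\le y$;
\item $h$ is the number of holders, and $h_0$ is the number of holders with $y<t_D$.
\end{itemize}

\begin{lemma}\label{hall}
For every $0<y<1/4$, we have $u+f-f_0+\chi+h_0\ge\nu+\beta$.
\end{lemma}

Integrating this inequality over $0<y<1/4$ and multiplying by $4$ contradicts~\eqref{last}. So Lemma~\ref{hall} completes the proof of Theorem~\ref{weighted}.

\subsection{The structure around an anchor}
Let $v$ be an anchor with star $C$ and second core $K$. Let $S_1,S_2,S_3$ be the centers of the three stars in which $v$ is a leaf. Since $K\cup S_1\cup S_2\cup S_3$ covers $V\setminus C$,
\begin{equation}\label{anc}
(4-|C|)+\big(2-x_v-|K\setminus C|\big)+\sum_{j=1}^3\big(1-|S_j\setminus C|\big)\le\tau_v .
\end{equation}
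All terms on the left are nonnegative. In particular, every point other than $v$ in $C\cap(K\cup S_1\cup S_2\cup S_3)$ has weight at most $\tau_v$.

A point in the center of $C$ is {\em private} for $v$ if it lies outside $K\cup S_1\cup S_2\cup S_3$. Two anchors are {\em partners} if they have the same second core.

\begin{claim}\label{light}
If $\nu\ge1$, then $u\ge1$. If no two active anchors are partners, then $u\ge\min\{\nu,3\}$.
\end{claim}

\begin{proof}
If the star of an active anchor has a nonempty rim, then $u\ge3$ by (M2). Otherwise its center has weight $H$. This center contains a private point, since otherwise $4\le|V\setminus C|\le2+3H-H<4$. A private point has weight at most $y$.

Suppose $t$ is private for anchors $v$ and $v'$, with stars $C$ and $C'$. If $v\in C'$, then $t$ is in a neighborhood of $v$ other than $C$, which is impossible. So $v\notin C'$, and likewise $v'\notin C$. Then $v$ and $v'$ can be joined only if they are partners.
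\end{proof}

\begin{claim}\label{holders}
If there are $j$ pairs of partners among the active anchors, then $h\ge\binom\nu2-\nu+j$. If $j\ge1$, then $h\ge2$.
\end{claim}

\begin{proof}
Let $v,v'$ be active anchors with stars $C,C'$. If $v\in C'$, then $v'$ is in a neighborhood of $v$ other than $C$, so $v'\notin C$ by~\eqref{anc}. For partners, \eqref{anc} gives both $v\notin C'$ and $v'\notin C$. So there are at least $\binom\nu2+j$ ordered pairs $(v,v')$ with $v\notin C'$.

For each $v$, at most one of these pairs has the second core of $v$ in the color of $v'$, and this never happens for partners. In every other pair, $v$ is a leaf of a secondary star $D$ in the color of $v'$. By~\eqref{anc}, $\sigma(D)\ge1-y$, so $D$ is a holder. These holders are distinct: a star with such a center and two active anchors as leaves has weight at least $3-3y>2+y$.
\end{proof}

\subsection{Proof of Lemma~\ref{hall}}
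Each of the $h-h_0$ holders with $t_D\le y$ has a heavy bridge in its center. These bridges are distinct by~\eqref{deg}, and they are not in $\D$ by Lemma~\ref{excl}. Apply Lemma~\ref{rank} to them and to the $\beta$ points of $\D$. For a point of $\D$, let one of the two stars be the secondary star of the served color from which it arose. We get
\begin{equation}\label{rk}
f-f_0\ge\beta+h-h_0-\rho,\qquad\rho\le(u-1)_+ .
\end{equation}
This proves the lemma when $\nu=0$. If $\nu\ge1$, then $u\ge1$, and the left side of the lemma is at least $\beta+h+1$. So we may assume $h\le\nu-2$. By Claim~\ref{holders}, we then have $\nu\in\{2,3,4\}$ and no two active anchors are partners. Hence $u\ge\min\{\nu,3\}$. Also $f-f_0\ge0$, by Lemma~\ref{rank} with $j=0$.

{\bf Case 1:} $\nu=4$. Then $I$ has at most one color, so $\beta=0$. If $I=\emptyset$, then $u+\chi\ge4$.

Otherwise the fifth color has a heavy leader. Suppose a holder has a heavy bridge in its center. By~\eqref{deg}, the other star of this bridge has weight more than $3$, so it is not secondary in the color of an anchor. It is not a main star, since those already have heavy points in their centers. It is not secondary in the fifth color, by Lemma~\ref{excl}. So there is no such bridge. Thus $h_0=h\ge2$, and we are done.

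{\bf Case 2:} $\nu\in\{2,3\}$. We are done if $\beta=0$. So let $b\in\D$ with $\tau_b\le y$. Then $I$ has at least two colors.

Suppose $b$ has a star in the color of an active anchor. This star is a holder, and $b$ is not a bridge by Lemma~\ref{excl}. So $h_0\ge1$. This forces $\nu=3$, so $I$ has two colors and $\beta=1$. Then $u+h_0\ge4$, as required. We may therefore assume that $b$ has no such star.

If the active anchors and $I$ use all five colors, then no color is settled and all leaders are roots. By Lemma~\ref{excl}, $b$ then lies in the centers of three secondary stars of colors in $I$. So $\nu=2$ and $\D=\{b\}$. If they do not use all five colors, then $\nu=2$, $I$ has two colors, and again $\D=\{b\}$.

Thus $\nu=2$, $\beta=1$ and $h=0$. By~\eqref{rk}, the lemma can fail only if $u=2$ and $\rho=1$. In that case the proof of Claim~\ref{light} shows that the two points of weight at most $y$ are private for the two active anchors.

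Let $D,D'$ be the two stars chosen for $b$, where $D$ is secondary in a color $i\in I$. By (M2) and $u=2$, their rims are empty. The form $w(D)-w(D')$ is nonzero and vanishes at the actual weights. So the center of $D$ contains a point $t\ne b$. It has weight at most $y$, so it is private for an active anchor $v$. In particular, $v\notin D$.

The cliques of color $i$ are all small or free, so they do not contain $v$. Hence $v$ lies in the main star of color $i$, whose center is a heavy leader $a$. The core of this star has weight less than $2-x_a<5/4$, so by~\eqref{anc} the anchor $v$ is not in its rim. Thus $v$ is a leaf, and $\{a\}$ is one of the sets $S_j$ in~\eqref{anc}. It follows that $a$ lies outside the star $C$ of $v$, and that
\[
x_a\ge1-\tau_v+(4-|C|).
\]
The color of $v$ is not settled, so $a$ lies in no core of that color. Hence $a$ is a leaf of a secondary star $D''$ of that color. Since $\theta(D'')\le4-|C|$, we get
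\[
\sigma^*(D'')\ge x_a-\theta(D'')\ge1-\tau_v.
\]
So $D''$ is a holder, contradicting $h=0$.\hfill$\Box$

\section{Proofs of Theorems~\ref{cm} and~\ref{main}}\label{sec:final}

\subsection{Connected matchings}
We may assume $\varepsilon\le1$. Put $M=51^5$, $\eta=\varepsilon/(4M)$, $\delta=\eta^2/2$ and $t=N/(8+8\varepsilon)$, and let $N$ be large. Suppose that every monochromatic component has matching number less than $t$.

In each color, group the components with at most $t$ vertices into sets of at most $2t$ vertices, so that at most one set has $t$ or fewer vertices. Declare these sets to be cliques.

Every other component $C$ becomes a star. Its center $S$ is given by Theorem~\ref{TB}. Its rim $Q$ is the union of the components of $C-S$ with at least $\sqrt N$ vertices, and its remaining vertices are leaves. Counting vertices, we have $|S|+|Q|/2\le t+\sqrt N$.

The only edges of $G$ that may fail to be joined by a block lie in components of some $C-S$ with fewer than $\sqrt N$ vertices. So at most $\delta\binom N2+5N^{3/2}$ pairs of distinct vertices are not joined.

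Each color has at most $N/t+1\le17$ blocks. The {\em type} of a vertex records, in each color, its block and its role in that block. There are at most $M$ types. Delete all types with fewer than $\eta N$ vertices. This leaves $N'\ge(1-\varepsilon/4)N$ vertices. Any two remaining types, possibly equal, are joined, since otherwise at least $\binom{\eta N}2$ pairs would not be joined.

Regard each remaining type as a point, with weight $8/N'$ times its number of vertices. We obtain a system in which every load is at most
\[
\frac{8(t+\sqrt N)}{N'}\le\frac{1+o(1)}{(1+\varepsilon)(1-\varepsilon/4)}<1.
\]
This contradicts Theorem~\ref{weighted} and proves Theorem~\ref{cm}.\hfill$\Box$

\subsection{Paths and even cycles}
If $N>4(1+\varepsilon)n$, then $N/(8+8\varepsilon)>n/2$. So Theorem~\ref{cm} verifies the hypothesis of Lemma~\ref{FL} with $k=5$ and $c=4$. Hence $R_5(C_n)\le(4+o(1))n$ for even $n$. The path $P_n$ is contained in an even cycle with $n$ or $n+1$ vertices, so the same bound holds for $R_5(P_n)$. Together with~\eqref{lower}, this proves Theorem~\ref{main}.\hfill$\Box$

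\end{document}
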